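\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact large deviations of the conductance in waveguides with surface disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the large deviations of the conductance $T$ of a long waveguide with a weakly rough wall and broken time-reversal symmetry, for any number $N$ of channels and arbitrary channel mean free paths. The growth rate of $\langle T^{-s}\rangle$ is fixed by a Riccati equation with one unknown polynomial, which can be solved to all orders in $s$ by quadratures. The Dorokhov-Mello-Pereyra-Kumar value of this rate is a lower bound, attained only when all mean free paths are equal. Adding the direct processes through Poisson's kernel does not remove the difference. For two channels the rate is the solution of an explicit variational problem. For a hard-wall strip the difference survives as $N\to\infty$.
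\end{abstract}

\maketitle

The conductance of a long disordered waveguide fluctuates over many orders of magnitude, so that its average and its typical value decay at different rates. Both rates, and the probabilities of the rare samples that separate them, are contained in
\begin{equation}
\Lambda(s)=\lim_{L\to\infty}L^{-1}\ln\langle T^{-s}\rangle ,
\label{eq:def}
\end{equation}
where $T$ is the dimensionless conductance and $L$ the length. For equivalent channels the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation \cite{DMPK,Beenakker} gives $\Lambda\propto s(s+1)$ in the range $-\frac12<s<1$. It follows that ${\rm var}\ln T=-2\langle\ln T\rangle$, and that $\langle T\rangle$ decays at one quarter of the typical rate.

A rough wall does not treat the channels equally, since grazing modes hardly feel it \cite{Sanchez}. Simulations of such guides disagree with the DMPK equation in the crossover and metallic regimes, but were found to agree with it in the localized regime \cite{Garcia}. Mart\'{\i}nez-Mares, Akguc and M\'endez-S\'anchez \cite{MAM} proposed to describe surface disorder by multiplying the DMPK distribution by Poisson's kernel. Their distribution is phenomenological, and was evaluated for one channel. A microscopic diffusion equation with channel-dependent mean free paths is available \cite{Froufe,Bachmann}, but its conductance statistics were studied by simulation. Exact multichannel results rest on random phases \cite{Romer} or on a potential that couples all channels alike \cite{FLD,Grabsch}; Ref.~\cite{Grabsch} names anisotropic channels as a remaining challenge. For one channel, generalized Lyapunov exponents \cite{FLRT} and departures from one-parameter scaling \cite{Deych} have been computed.

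In this letter we determine the whole function $\Lambda(s)$ for a rough wall, in the absence of time-reversal symmetry ($\beta=2$) and for any $N\ge2$. No isotropy assumption or fitted parameter enters. The result shows that neither the DMPK equation nor its extension in Ref.~\cite{MAM} is exact, even in the localized regime.

To first order in the displacement of the wall, the scattering amplitude between two waves is a Fourier component of the displacement times the normal derivatives of the two modes at the wall. We take weak roughness with a flat spectrum. A weak magnetic field in a slightly asymmetric cross section makes different pairs of waves select different Fourier components, without changing the couplings. The scattering rates then factorize. Let $\ell_n$ be the backscattering mean free path of channel $n$, choose the unit of length so that $\sum_n1/\ell_n=1$, and put $p=\sum_n\ell_n$. The rate from channel $n$ to channel $m$, in either direction, is $1/\ell_n\ell_m$. For a hard-wall strip $\ell_n\propto k_n/n^2$, with $k_n$ the longitudinal wave number.

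In the weak-scattering limit \cite{Froufe,Bachmann} the transfer matrix $M\in U(N,N)$ obeys the Stratonovich equation
\begin{equation}
dM=iJV^{-1/2}\,dH\,V^{-1/2}\circ M .
\label{eq:model}
\end{equation}
Here $J={\rm diag}(1_N,-1_N)$, $V={\rm diag}(\ell_1,\dots,\ell_N,\ell_1,\dots,\ell_N)$, and $H$ is a Hermitian Brownian matrix with $\langle dH_{ij}dH_{kl}\rangle=\delta_{il}\delta_{jk}dL$. Equation~(\ref{eq:model}) is our model, and everything below is exact for it. With $v_n=\ell_n$, $v_{N+n}=-\ell_n$, and $e_{ij}$ the generators of $gl(2N)$, its generator is
\begin{equation}
{\cal L}=-\frac12\sum_{i,j=1}^{2N}\frac{e_{ij}e_{ji}}{v_iv_j}.
\label{eq:gen}
\end{equation}
The terms $i=j$ commute with the others and only add phases, so the statistics of the diagonal of $H$ do not affect $T$. The singular values of $M$ are $e^{\pm x_n}$, with $x_1\ge\dots\ge x_N\ge0$, and $T=\sum_n1/\cosh^2x_n$.

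We first express $\Lambda$ as an eigenvalue. Consider flags $F_{N-1}\subset F_N$ of subspaces, of dimensions $N-1$ and $N$, on which the current form $J$ vanishes. They form a compact manifold on which $K=U(N)\times U(N)$ acts transitively. Let $\Psi_k$ be a basis of $F_k$, and let $e^{y}$ be the factor by which $M$ multiplies $\det\Psi_N^\dagger\Psi_N/\det\Psi_{N-1}^\dagger\Psi_{N-1}$. The $K$-average $\varphi_s(M)$ of $e^{sy}$ is the spherical function of $U(N,N)$ with parameter $\nu=(N-\frac12,\dots,\frac32,s+\frac12)$. We use three known properties \cite{Helgason,NPP}:

(i) $\varphi_s$ is unchanged by permutations and sign changes of the entries of $\nu$.

(ii) If $\nu_1>\dots>\nu_N>0$, that is for $-\frac12<s<1$, then $\varphi_se^{-2sx_N}$ lies between two positive constants.

(iii) For integer $s\ge N$, $\varphi_s$ is the diagonal matrix element, in the unique $K$-invariant vector, of the irreducible representation $L_\lambda$ of highest weight
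\begin{equation}
\lambda=(a,1^{N-1},(-1)^{N-1},-a),\qquad a=s-N+1 .
\label{eq:lambda}
\end{equation}

On functions of the form $e^{sy}$ times a function of the flag, ${\cal L}$ acts as an elliptic operator whose coefficients are polynomial in $s$ and in the $1/\ell_n$. From now on $\Lambda(s)$ denotes its principal eigenvalue. It is simple, has a positive eigenfunction, and is analytic in real $s$ and in the $\ell_n$. Positivity gives $\langle\varphi_s(M)\rangle=e^{L\Lambda(s)+O(1)}$. Hence $\Lambda(s)=\Lambda(-1-s)$ by (i), and by (ii)
\begin{equation}
\langle T^{-s}\rangle=e^{L\Lambda(s)+O(1)},\qquad -\tfrac12<s<1,
\label{eq:moments}
\end{equation}
uniformly in $L$. This agrees with Eq.~(\ref{eq:def}) in the stated range; we make no claim about the moments with $s\ge1$.

By exponential tilting, $-\ln T\simeq L\Lambda'(s)$ has probability $e^{-L[s\Lambda'(s)-\Lambda(s)]+o(L)}$. Let $s\downarrow-\frac12$, where $\Lambda'$ vanishes by symmetry. This bounds the positive moments of $T$ from below, while $T\le N$ and Eq.~(\ref{eq:moments}) bound them from above. The bounds meet:
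\begin{equation}
\lim_{L\to\infty}L^{-1}\ln\langle T^k\rangle=\Lambda(-\tfrac12),\qquad k\ge\tfrac12 .
\label{eq:mean}
\end{equation}
Analytic perturbation theory at $s=0$ gives the central limit theorem for $y$. For a uniform flag, $y+\ln T$ has a bounded second moment: up to a bounded term, it is a difference of logarithms of overlaps of the $F_k$ with singular subspaces of $M$. So $-\ln T$ is asymptotically normal, with mean $L\Lambda'(0)$ and variance $L\Lambda''(0)$.

Now put $\Pi(u)=\prod_n(u-\ell_n)$, and write $f^*(u)=f(-u)$ for any function $f$. Given a parameter $g$, we look for a monic polynomial $A(u)=\prod_n(u-\alpha_n)$ and functions $\rho,w$, analytic in a disc of the right half plane that contains the $\ell_n$, such that
\begin{equation}
A-A^*\rho=\Pi w,\qquad
\rho(u)=g\int_{\ell_1}^u\frac{\Pi\,w^2}{\Pi^*}\,du' .
\label{eq:riccati}
\end{equation}
Thus $\rho$ solves the Riccati equation $\Pi\Pi^*\rho'=g(A-A^*\rho)^2$ and is regular at all the $\ell_n$.

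At $g=0$ the solution is $A=\Pi$, $w=1$, $\rho=0$. At order $g^k$, the term $\rho_k$ is an integral of lower orders. Dividing the known function $(A^*\rho)_k$ by $\Pi$ then gives $A_k$ as remainder and $-w_k$ as quotient. Division by $\Pi$ is a bounded operation on bounded analytic functions in the disc. By the implicit function theorem the series converge for small $g$ and are analytic in the $\ell_n$, coincident values included. Our main result is that, near $s=0$,
\begin{equation}
\begin{split}
s(s+1)&=2g\sum_n\alpha_n,\\
\Lambda(s)&=2g\,\prod_n\frac{\alpha_n^2}{\ell_n^2}\;\sum_n\frac1{\alpha_n}.
\end{split}
\label{eq:main}
\end{equation}
This gives every derivative of $\Lambda$ at $s=0$ by quadratures, and it determines $\Lambda$ at all real $s$ by analytic continuation.

We prove Eq.~(\ref{eq:main}) in four steps, treating the $\ell_n$ as free positive parameters. The strategy is to solve the integer moments by Bethe ansatz and to continue in $s$, as was done for directed polymers in Ref.~\cite{Brunet}. Here the continuation is an identity between polynomials.

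\emph{First}, we reduce to integer $s$. Put $\ell_n=1+\epsilon c_n$ with distinct $c_n$. At $\epsilon=0$,
\begin{equation}
{\cal L}=\tfrac12\sum\nolimits_{ij}e_{ij}e_{ji}-\sum\nolimits'_{ij}e_{ij}e_{ji},
\label{eq:iso}
\end{equation}
where the prime restricts the sum to $v_iv_j>0$. The first term is the Casimir operator and equals $s(s+1)$. The second generates Brownian motion on $K$ and does not involve $s$. The unperturbed eigenvectors and the reduced resolvent are therefore independent of $s$. Consequently each Taylor coefficient of $\Lambda$ in $\epsilon$ is a polynomial in $s$.

In Eq.~(\ref{eq:riccati}) put $u=1+\epsilon\hat u$ and extract a factor $\epsilon^N$ from $A$, $\Pi$ and $\rho$. The rescaled equations are analytic in $g\epsilon$ and $\epsilon$, and contain $g$ in no other way. The value of $\Lambda$ given by Eq.~(\ref{eq:main}) is then $s(s+1)$ times an analytic function of $s(s+1)\epsilon$ and $\epsilon$, equal to one at the origin. It is defined for any fixed $s$ when $\epsilon$ is small, and its Taylor coefficients in $\epsilon$ are also polynomials in $s$.

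It therefore suffices to prove Eq.~(\ref{eq:main}) for each integer $s\ge N$ and small $\epsilon$. The two families of polynomials then coincide, and analyticity in the $\ell_n$ extends the identity near $s=0$ to all positive $\ell_n$.

\emph{Second}, we show that for such $s$ the Riccati problem has a polynomial solution. Define $\xi_2=\exp(g\int A^*w/\Pi^*)$, $\xi_1=\rho\xi_2$ and $\eta=w\xi_2/\Pi^*$. Equation~(\ref{eq:riccati}) gives
\[
\xi_1'=gA\eta,\quad \xi_2'=gA^*\eta,\quad \Pi\Pi^*\eta=A\xi_2-A^*\xi_1 .
\]
Split $A=\tilde P/[s(s+1)]-(\sum_n\alpha_n)P$, where $\tilde P$ and $P$ have the parities of $N$ and $N-1$. Then $P$ is monic of degree $N-1$ and $\tilde P$ has degree $N$. Two independent constant combinations $\psi,\chi$ of $\xi_1,\xi_2$ satisfy
\begin{equation}
\psi'=P\eta,\qquad \chi'=\tilde P\eta,\qquad D\eta=\tilde P\psi-P\chi,
\label{eq:system}
\end{equation}
with $D(u)=\prod_{j=1}^{2N}(u-v_j)$. This is a traceless linear system for $(\psi,\chi)$, with simple poles and nilpotent residues at the $v_j$. Eliminating $\chi$,
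\begin{equation}
(D\psi'/P^2)'=(\tilde P/P)'\,\psi ,
\label{eq:scalar}
\end{equation}
so infinity is a regular singular point, with $\psi\sim u^s$ or $u^{-s-1}$.

We have one solution analytic at all the $\ell_n$, and $u\to-u$ gives one analytic at all the $-\ell_n$. The monodromies around the two groups of points fix these solutions and are thus unipotent. Neither is the identity for small $\epsilon$. Indeed, at $\epsilon=0$ Eq.~(\ref{eq:system}) reduces to
\[
(u^2-1)\eta''+2(N+1)u\eta'+N(N+1)\eta=s(s+1)\eta ,
\]
which is solved by the $N$th derivative of the Legendre function $Q_s$, and this contains a logarithm for $s\ge N$. If the two fixed solutions were independent, the product of the monodromies would have trace different from 2. But the product is the monodromy at infinity, where the exponents are integers. So the two solutions are proportional, and hence entire. Thus $\psi$, $\chi$ and $\eta$ are polynomials, with $\deg\eta=s-N$.

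At $u=v_j$ the vectors $(P,\tilde P)$ and $(\psi,\chi)$ are parallel by Eq.~(\ref{eq:system}), and nonzero because $A^*$ and $\xi_2$ do not vanish at the $\ell_n$. Write $(P,\tilde P)=\kappa_j(\psi,\chi)$ there, and put $h_j=\kappa_j\eta(v_j)$. Differentiating the last equation in (\ref{eq:system}) shows that $h_j$ is the residue at $v_j$ of $(\tilde P'P-\tilde PP')/D$. Evaluating this rational function at $u=0$ gives
\begin{equation}
\sum_j\frac{h_j}{v_j}=-\frac{2gA(0)A'(0)}{\Pi(0)^2},
\label{eq:sumh}
\end{equation}
which is the value of $\Lambda$ in Eq.~(\ref{eq:main}).

\emph{Third}, we study the space $X$ spanned by the $2N$ functions
\begin{equation}
\begin{split}
f_j(z)&=e^{v_jz}-\kappa_j\int_{-\infty}^{v_j}e^{uz}\eta(u)\,du\\
&=e^{v_jz}\,(1-h_j/z+\cdots),
\end{split}
\label{eq:quasi}
\end{equation}
where the integral is taken for $z>0$ and the bracket is a polynomial of degree $a$ in $1/z$. We claim that the orders of the elements of $X$ at $z=0$ are
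\begin{equation}
-a;\quad 0,\dots,N-2;\quad N+1,\dots,2N-1;\quad N+s .
\label{eq:orders}
\end{equation}

No order is below $-a$. The combinations $\sum_jb_jf_j$ with $\sum_jb_j\kappa_j=0$ form a hyperplane of entire functions. They are Laplace transforms of compactly supported measures, which assign to a polynomial $C$ the value $\sum_jb_j[C(v_j)-\kappa_j\int^{v_j}C\eta]$. This value vanishes for $C=P$ and for $C=\tilde P$. If the first $N-1$ moments of such a measure vanish, so do the first $N+1$. There is therefore a subspace of dimension at least $N$ whose elements have order at least $N+1$.

For the last entry, take the solution of Eq.~(\ref{eq:system}) with $\psi\sim u^{-s-1}$, and call its third component $\eta_2$. It is single valued near infinity and $O(u^{-s-N-1})$. Since the residues are nilpotent, this solution equals $(\psi,\chi)\sum_jm_j\ln(u-v_j)$ plus an entire function, with $\sum_jm_j=0$. Thus $\eta_2$ is $\sum_jm_j[\eta\ln(u-v_j)+1/(\kappa_j(u-v_j))]$ plus an entire function. Integration by parts on a large circle gives
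\[
\frac1{2\pi i}\oint e^{uz}\eta_2\,du=\sum_j\frac{m_j}{\kappa_j}f_j(z),
\]
a nonzero element of $X$ that is $O(z^{N+s})$.

The numbers (\ref{eq:orders}) are thus lower bounds for the orders. They add up to $N(2N-1)$, so the Wronskian of the $f_j$ is regular at $z=0$. As $\sum_jv_j=0$, this Wronskian is also a polynomial in $1/z$ with a nonzero constant term. It is therefore a nonzero constant, which forces equality in all the bounds.

\emph{Fourth}, we use the following theorem of Mukhin, Tarasov and Varchenko \cite{MTV}. Let the $v_j$ be distinct, and let $X$ be spanned by the $e^{v_jz}$ times polynomials in $1/z$ with constant term one. Suppose that its Wronskian has no zeros for $z\ne0$, and that its orders at $z=0$ are $\lambda_{2N+1-i}+i-1$, $i=1,\dots,2N$. Then the zero-weight subspace of $L_\lambda$ contains a nonzero vector on which the row determinant
\[
{\rm rdet}\,[\,\delta_{ij}(\partial_z-v_i)-e_{ji}/z\,]
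\]
acts as the monic differential operator with kernel $X$. (Reference~\cite{MTV} states this for polynomial representations; multiply $X$ by $z^a$ and tensor $L_\lambda$ with $\det^a$.)

The orders (\ref{eq:orders}) are those of the weight (\ref{eq:lambda}), so the theorem applies. On zero-weight vectors the determinant is
\[
\prod_k(\partial_z-v_k)-\frac1{z^2}\sum_{i<j}e_{ij}e_{ji}\prod_{k\ne i,j}(\partial_z-v_k)+O(z^{-3}).
\]
Applying it to Eq.~(\ref{eq:quasi}) shows that $h_j$ is the eigenvalue of the Gaudin Hamiltonian $H_j=\sum_{i\ne j}e_{ij}e_{ji}/(v_j-v_i)$. On such vectors ${\cal L}=\sum_jH_j/v_j$, a quantum Manakov top \cite{Gaudin}. Hence the quantity (\ref{eq:sumh}) is an eigenvalue of ${\cal L}$ in $L_\lambda$.

So is $\Lambda(s)$: the operator ${\cal L}$ is Hermitian in $L_\lambda$, and by (iii) $\langle\varphi_s(M)\rangle$ is a matrix element of $e^{L{\cal L}}$. Both eigenvalues tend to $s(s+1)$ as $\epsilon\to0$. By Eq.~(\ref{eq:iso}) this limit is a simple eigenvalue, because the $K$-invariant vector is unique. The two therefore coincide for small $\epsilon$, which completes the proof of Eq.~(\ref{eq:main}).

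We return to the units $\sum_n1/\ell_n=1$. Let $B(u)=\prod_n(u-\ell_n)/(u+\ell_n)$. For distinct $\ell_n$, the first order of Eq.~(\ref{eq:riccati}) gives $\alpha_n=\ell_n-g\int_{\ell_1}^{\ell_n}B\,du/B'(\ell_n)$. Then
\begin{gather}
p\,\Lambda(s)=s(s+1)+(R-1)\,s^2(s+1)^2+\cdots,\nonumber\\
R=1+\frac1{2p}\sum_n\frac{p^{-1}+\ell_n^{-2}-2\ell_n^{-1}}{B'(\ell_n)}\int_{\ell_1}^{\ell_n}B\,du .
\label{eq:R}
\end{gather}
The typical conductance is $e^{-L/p}$, and $R$ is the limit of ${\rm var}\ln T/(-2\langle\ln T\rangle)$. The DMPK equation retains only the first term. We now show that this term is a lower bound:
\begin{equation}
\Lambda(s)>s(s+1)/p\qquad(s\ne0,-1),
\label{eq:bound}
\end{equation}
unless all the $\ell_n$ are equal. The bound has the form of the parabolic bound on entropy production of Ref.~\cite{Gingrich}.

Write ${\cal L}=\frac12\sum_\mu Z_\mu^2$, where $Z_\mu=iJV^{-1/2}E_\mu V^{-1/2}$ and the $E_\mu$ are an orthonormal basis of Hermitian matrices. Put $\Gamma(f,\tilde f)=\sum_\mu Z_\mu f\,Z_\mu\tilde f$, $G_k=\ln\det\Psi_k^\dagger V\Psi_k$ and $Y=G_N-G_{N-1}$. Using $Y$ in place of $y$ does not change $\Lambda$. With $O_k=\Psi_k(\Psi_k^\dagger V\Psi_k)^{-1}\Psi_k^\dagger$, completeness of the $E_\mu$ gives, for any vector $\phi$,
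\[
\sum\nolimits_\mu(Z_\mu G_k)\,Z_\mu\phi=O_kV^{-1}\phi-JV^{-1}O_kJ\phi .
\]
For $\phi\in F_N$ the second term vanishes and the first lies in $F_k$. Hence $\Gamma(G_{N-1},\cdot)$ annihilates $Y$ and every function of the flag, and $\Gamma(Y,Y)=2\,{\rm tr}\,(O_N-O_{N-1})V^{-1}$.

By ellipticity the flag has a unique stationary distribution, with a smooth positive density. Denote its average by ${\rm E}$. Integration by parts on the flag manifold reads
\[
{\rm E}\,Z_\mu f={\rm E}\,f\,Z_\mu[(N+1)G_{N-1}+\zeta],
\]
where $\zeta-Y$ is a smooth function of the flag and the coefficients of $G_{N-1}$ and $Y$ come from the Jacobian of the group action. Stationarity then gives ${\rm E}\,\Gamma(\zeta,f)=0$ for every function $f$ of the flag. A second integration by parts gives ${\cal L}\zeta=\frac12\Gamma(\zeta,\zeta)$, whose average is $\Lambda'(0)=1/p$. Write the principal eigenfunction as $e^U$ with $U=s\zeta+f$, and average the equation ${\cal L}U+\frac12\Gamma(U,U)=\Lambda$. The result is
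\[
\Lambda(s)=s(s+1)/p+\tfrac12{\rm E}\,\Gamma(f,f).
\]

If the last term vanishes, $f$ is constant and $s(s+1)\Gamma(\zeta,\zeta)=2\Lambda(s)$ everywhere. Take $F_N$ spanned by one standing wave in each channel, and $F_{N-1}$ by all of them except the $n$th. This flag is a critical point of the phase-invariant function $\zeta-Y$. Indeed, variations that mix two channels are odd under a change of sign of one of them, and the other variations only shift phases. There $\Gamma(\zeta,\zeta)=\Gamma(Y,Y)=2/\ell_n^2$. So all the $\ell_n$ are equal, which proves Eq.~(\ref{eq:bound}).

By Eqs.~(\ref{eq:mean}) and (\ref{eq:bound}), $\langle T\rangle$ decays at \emph{less} than one quarter of the typical rate. Direct processes cannot account for this. Adding a slice multiplies the transmission matrix by a matrix with conditional mean $1-{\rm diag}(dL/\ell_n)$, and the mean reflection vanishes by phase invariance. The optical matrix of the guide therefore has norm $e^{-L/\ell_{\max}}$. The transformation of Ref.~\cite{MAM} changes the DMPK scattering matrix only by an amount of this order, which is exponentially smaller than the typical amplitude $e^{-L/2p}$. It leaves the ratio $1/4$ unchanged.

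\paragraph{The case $\beta=2$ with $N=2$.}
Let $\ell_1>\ell_2$. Here $P=u$, $\tilde P=s(s+1)(u^2+\alpha_1\alpha_2)$ and $\Lambda=s(s+1)\alpha_1\alpha_2/\ell_1^2\ell_2^2$. Equation~(\ref{eq:scalar}) becomes a Heun equation in $u^2$,
\begin{equation}
\Big(\frac{D\psi'}{u^2}\Big)'=\Big[s(s+1)-\frac{\Lambda\,\ell_1^2\ell_2^2}{u^2}\Big]\psi ,
\label{eq:heun}
\end{equation}
with $D=(u^2-\ell_1^2)(u^2-\ell_2^2)$ and $\psi$ regular at both ends of $[\ell_2,\ell_1]$. As $s\to0$ the solution becomes constant, so it is the nodeless eigenfunction. Its eigenvalue is simple and analytic in $s$. Therefore, for all real $s$,
\begin{equation}
\Lambda(s)=\max_\psi
\frac{\int_{\ell_2}^{\ell_1}\big[s(s+1)\psi^2-|D|\,\psi'^2/u^2\big]du}
{\ell_1^2\ell_2^2\int_{\ell_2}^{\ell_1}\psi^2\,du/u^2}.
\label{eq:var}
\end{equation}
With $\delta=\frac12\ln(\ell_1/\ell_2)$, Eq.~(\ref{eq:R}) gives
\[
R=2\delta\coth\delta-2\coth^2\!\delta\,\ln\cosh\delta ,
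\]
which tends to 1 for $\delta\to0$ and to $2\ln2$ for $\delta\to\infty$.

The second limit is approached near the threshold of the second channel. There the weight in the denominator of Eq.~(\ref{eq:var}) concentrates at the lower end, and the maximizer tends to the Legendre function $P_s(u/\ell_1)$. For $-\frac12\le s<1$ this gives $p\Lambda\to P_s'(0)/P_s(0)$. The ratio of the decay rates of $\langle T\rangle$ and of the typical conductance then tends to $2\Gamma(\frac34)^2/\Gamma(\frac14)^2\simeq0.228$, with $\Gamma$ here Euler's function.

\paragraph{The case $\beta=2$ with $N\gg1$.}
Let $q(\sigma)$ have Laplace transform $B(u)/u$, and let $Q=\int_0^\sigma q$. Then $q=q_\infty+\sum_ne^{-\ell_n\sigma}/[\ell_nB'(\ell_n)]$, with $q_\infty=(-1)^N$, $q(0)=1$, $q'(0)=-2p$ and $q''(0)=2p^2$. The coefficients in Eq.~(\ref{eq:R}) satisfy
\[
\sum_n\frac{p^{-1}+\ell_n^{-2}-2\ell_n^{-1}}{B'(\ell_n)}e^{-\ell_n\sigma}
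=q_\infty\sigma-\frac{q'}p-2q-Q,
\]
which vanishes at $\sigma=0$. Inserting $B=1+\int_0^\infty q'e^{-u\sigma}d\sigma$ in Eq.~(\ref{eq:R}) gives
\[
R=\frac1{2p}\int_0^\infty q'\Big(\frac{q'}p+2q+Q\Big)\frac{d\sigma}\sigma .
\]

Let $\theta_n$ solve $\theta_n''-\ell_n^2\theta_n=q$ with $\theta_n(0)=\theta_n'(0)=0$. It is bounded because $B(\ell_n)=0$. Comparing Laplace transforms, $(\sigma q')'+2pq=-2\sum_n\ell_n^3\theta_n$. Thus
\begin{equation}
R=1+\frac1{p^2}\sum_n\ell_n^3I_n+\frac1{2p}\int_0^\infty q'Q\,\frac{d\sigma}\sigma ,
\label{eq:Rlarge}
\end{equation}
where $I_n=-\int_0^\infty q'\theta_n\,d\sigma/\sigma$. Integration by parts and Hardy's inequality $\int\theta^2/\sigma^4\le\frac49\int\theta'^2/\sigma^2$ give
\[
I_n=\int_0^\infty\!\Big[\frac{3\theta_n'^2}{2\sigma^2}-\frac{3\theta_n^2}{\sigma^4}+\frac{\ell_n^2\theta_n^2}{2\sigma^2}\Big]d\sigma
\ge\int_0^\infty\!\frac{\theta_n'^2+3\ell_n^2\theta_n^2}{6\sigma^2}\,d\sigma .
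\]
The Laplace transform of $\theta_n$ is $B/[u(u^2-\ell_n^2)]$. By the Schwarz inequality, for any $u>\ell_n$,
\[
I_n\ge\frac{2u\,(u^2+3\ell_n^2)\,B(u)^2}{3(u^2-\ell_n^2)^2}.
\]

For the last term of Eq.~(\ref{eq:Rlarge}), Plancherel's theorem gives $\int q'^2=2p$ and $\int(q-q_\infty)^2=2$. The Hardy and Schwarz inequalities then bound its modulus by $(2+4\sqrt p)/2p$. This is at most $3/N$, since $p\ge N^2$.

For a hard-wall strip $\ell_n\le\ell_1/n^2$, so that $p\le\pi^2\ell_1/6$ and $B(4\ell_1)\ge1/\sinh(\pi/2)$. Keeping only $n=1$, with $u=4\ell_1$, we obtain the crude but uniform bound
\begin{equation}
R>1.015-3/N .
\end{equation}
The DMPK statistics are thus not recovered by increasing the number of channels.

To conclude, Eqs.~(\ref{eq:riccati}) and (\ref{eq:main}) give the exact cumulant generating function per unit length of $\ln T$ for a waveguide with a weakly rough wall, with the channel mean free paths as the only input. It determines the typical fluctuations, the probability of anomalously transparent samples, and the decay of all positive integer moments of the conductance. It differs from the DMPK result, with or without Poisson's kernel, whenever two mean free paths differ. The solution is limited to $\beta=2$ and to the exponential dependence on $L$. We have not obtained the time-reversal-invariant case, nor the shape of the distribution in the crossover to the metallic regime.

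\end{document}
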